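# The zero Mach number system: uniqueness for discontinuous densities, and global solutions without an algebraic relation between the coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under the relation $\kappa=2\mu'$ between diffusivity and viscosity, X. Liao constructed global weak solutions of the zero Mach number system and proved two-dimensional well-posedness in $B^1_{2,1}\times B^0_{2,1}$. We prove that in dimension two all these weak solutions are unique and smooth for positive times, for merely measurable density and $L^2$ velocity. For arbitrary coefficients, finite-energy data have a unique two-dimensional solution, which can break down only if its kinetic energy is unbounded. We then replace the relation by an explicit inequality. It gives global smooth solutions in dimension two and global weak solutions in every dimension.

## 1. Introduction

### 1.1 The system

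On $\mathbb R^d$, $d\ge2$, consider
$$
\partial_t\rho+\operatorname{div}(\rho v)=0,\quad
\partial_t(\rho v)+\operatorname{div}(\rho v\otimes v-2\mu Sv)+\nabla\Pi=0,\quad
\operatorname{div}(v+\kappa\nabla\ln\rho)=0. \tag{1.1}
$$
Here $\mu,\kappa$ are smooth positive functions of $\rho>0$, and a second viscosity can be absorbed in $\Pi$. We write $(\nabla v)_{ij}=\partial_jv_i$, with symmetric part $Sv$ and antisymmetric part $Av$, and $(\operatorname{div}F)_i=\partial_jF_{ij}$.

Fix an interval $I=[\underline\rho,\overline\rho]\subset(0,\infty)$ containing $1$. Let $\underline\mu,\underline\kappa$ be the minima of $\mu,\kappa$ on $I$. Constants may always depend on $I,\mu,\kappa$. Set
$$
\psi(s)=\int_{\underline\rho}^s\kappa,\qquad h=2\mu-\psi,\qquad u=v+\rho^{-1}\nabla\psi,\qquad m=\rho v=\rho u-\nabla\psi,
$$
where functions on $I$ are evaluated at $\rho$. We have
$$
\rho v\otimes v=u\otimes m-\nabla\psi\otimes v,\qquad
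\operatorname{div}(2\mu Sv)=\operatorname{div}(2\mu Au-2\nabla\mu\otimes v)+\nabla\operatorname{div}(2\mu v).
$$
So (1.1) becomes
$$
\begin{gathered}
\partial_t\rho+\operatorname{div}m=0,\qquad \partial_t(\rho u)+\operatorname{div}G+\nabla\pi=0,\qquad \operatorname{div}u=0,\\
G=u\otimes m-2\mu Au+\nabla h\otimes v .
\end{gathered}\tag{1.2}
$$
The relation $\kappa=2\mu'$ says that $h'=0$.

Write $\|\cdot\|_p$ for the $L^p(\mathbb R^d)$ norm and $\|\cdot\|=\|\cdot\|_2$. For a time interval $J$, let $V(J)$ be the space with norm
$$[f]_J^2=\operatorname{ess\,sup}_J\|f\|^2+\int_J\|\nabla f\|^2 .$$
For $d=2$ we use $\|f\|_4^2\le C\|f\|\|\nabla f\|$, so that $V(J)\subset L^4(J\times\mathbb R^2)$.

A *datum* is a pair with $\rho_0$ measurable and $I$-valued, $\rho_0-1\in L^2$, $u_0\in L^2$ and $\operatorname{div}u_0=0$. It has *finite energy* if also $\nabla\rho_0\in L^2$, that is, $v_0\in L^2$.

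A *weak solution* on $[0,T]$ is a pair with $\rho$ valued in $I$, $\rho-1,u\in V(0,T)$ and $\operatorname{div}u=0$, which solves (1.2) in distributions with initial values $\rho_0,\rho_0u_0$. The momentum equation is tested with divergence-free fields. No energy inequality is assumed. Since $\partial_t\rho\in L^2H^{-1}$, we automatically have $\rho-1\in C([0,T];L^2)$ and
$$
\|\rho(t)-1\|^2+2\int_0^t\!\!\int\kappa|\nabla\rho|^2=\|\rho_0-1\|^2. \tag{1.3}
$$
*Smooth for $t>0$* means $\rho-1,u\in C^\infty((0,T];H^k)$ for all $k$.

### 1.2 Previous results

**The relation $\kappa=2\mu'$.** Bresch, Essoufi and Sy [1] found this relation and constructed global weak solutions in bounded domains. Cai, Liao and Sun [3] proved two-dimensional uniqueness for more regular data. X. Liao [11] constructed global weak solutions on $\mathbb R^d$ for every datum, and propagated finite energy for $d=2,3$. She also proved global well-posedness for $d=2$ and $(\rho_0-1,u_0)\in B^1_{2,1}\times B^0_{2,1}$. She left open uniqueness even for $\rho_0-1\in H^1$, and the propagation of finite energy for $d\ge4$.

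**Other relations.** Bresch, Giovangigli and Zatorska [2] constructed periodic global weak solutions with finite energy. Put $d'=d/(d-1)$. In our notation their hypothesis is that, for a nonnegative primitive $\tilde\psi$ of $\kappa$ and some $\xi>0$,
$$
\tilde h:=2\mu-\tilde\psi>0,\qquad \gamma:=\min_I(d's\kappa-\tilde\psi)>0,\qquad (\tilde h-\xi\tilde\psi)^2\le 2\xi\gamma\tilde h/d'\quad\text{on }I. \tag{1.4}
$$
Their theorem for $\kappa=2k\mu'$, $0<k<1$, is the case $\tilde h=\xi\tilde\psi$.

**No relation.** For constant $\mu$ and $\kappa=\lambda$ (Fick's law), Kazhikhov and Smagulov [8] assumed $\lambda(\overline\rho-\underline\rho)<2\mu$, but discarded the terms of order $\lambda^2$. Secchi [13] treated the full two-dimensional system for small $\lambda$. See also [7] for weak solutions with Fick's law and variable viscosity.

Lions [12, §8.8], Tan [16] and Zhang [17] obtained two-dimensional global solutions for densities close to a constant. Danchin and Liao [4] proved local well-posedness in critical Besov spaces, and global well-posedness for small data. Zhang [17] gave non-endpoint Serrin-type blow-up criteria in bounded domains.

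For $\kappa=0$ and constant $\mu$, two-dimensional uniqueness with rough density is known [6, 15]. That system has no terms containing $\nabla\rho$.

### 1.3 New results

**Theorem 1.** Let $d=2$ and $\kappa=2\mu'$ on $I$. Every datum has exactly one global weak solution. It is smooth for $t>0$, satisfies $u\in C([0,\infty);L^2)$, and obeys
$$
\int\rho|u|^2(t)+4\int_0^t\!\!\int\mu|Au|^2=\int\rho_0|u_0|^2. \tag{1.5}
$$
For each $T$, the map $(\rho_0-1,u_0)\mapsto(\rho-1,u)$ is continuous from $L^2$ to $L^2(0,T;H^1)$.

Thus the density needs no regularity, and its jumps may be arbitrarily large.

**Theorem 2.** Let $d=2$ and let $\mu,\kappa$ be arbitrary. Every weak solution is smooth for $t>0$. A finite-energy datum has a maximal existence time $T^*>0$, and exactly one weak solution on each $[0,T]$ with $T<T^*$. This solution satisfies $(\rho-1,u)\in C([0,T^*);H^1\times L^2)$. If $T^*<\infty$, then $\limsup_{t\uparrow T^*}\|u(t)\|=\infty$.

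**Condition (C).** There are an affine function $\ell>0$ on $I$ and a primitive $B$ of $\kappa(s)+\ell(s)h'(s)/s$ such that, with
$$g=\ell'\psi+\min_I(d'\ell\kappa-\ell'\psi),$$
we have
$$h\ge0,\qquad g\ge0,\qquad B^2\le4hg\qquad\text{on }I.$$
We call (C) *strict* if $B^2<4hg$ on $I$. The condition involves the datum only through the range $I$ of its density.

**Theorem 3.** Consider any finite-energy datum.

1. If $d=2$ and (C) holds, then $T^*=\infty$.
2. If $d\ge2$ and (C) is strict, there is a global weak solution with $u,\nabla\rho,v\in V(0,\infty)$.

**Proposition 4.** Condition (C) is strict in each of the following cases.

- (a) $\mu'=\beta\kappa$ for some $\beta\in\mathbb R$, and $\psi(s)<\min\{2\mu(s),d's\kappa(s)\}$ on $I$.
- (b) $\kappa=2\mu'$, or $(\mu,\kappa)$ is sufficiently close in $C^1(I)$ to such a pair.
- (c) Hypothesis (1.4) holds.
- (d) $\overline\rho-\underline\rho$ is small, or $\mu$ is constant and $\kappa=\lambda\kappa_0$ with $\lambda$ small.

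For constant $\mu$, the non-strict inequality in (a) implies (C).

Case (a) covers the standard physical laws. In the table, $R=\overline\rho/\underline\rho$.

| Law | Condition in (a) |
|---|---|
| Constant $\mu$, Fick's law $\kappa=\lambda$ | $\lambda(\overline\rho-\underline\rho)<2\mu$ |
| Constant $\mu$ and conductivity, $\kappa=c_0/\rho$ | $\ln R<\min(2\mu/c_0,\,d')$ |
| Gas with $\mu=\mu_0\rho^{-\alpha}$, $\alpha>0$, and $\kappa=\mu/(\mathrm{Pr}\,\rho)$ | $R^\alpha<1+\alpha\min(2\,\mathrm{Pr},\,d')$ |

The first line is the Kazhikhov–Smagulov range, now for the untruncated system. In that line, and in the third when $d\le3$ and $\mathrm{Pr}\le3/4$, the condition is just $h>0$. This threshold is sharp in the following sense.

**Proposition 5.** Let $d=2$ and $h(s)<0$ for some $s\in I$. For every smooth function $a$ there is a datum with $\rho_0-1,u_0\in C_c^\infty$ at which the derivative of $\int(\rho|u|^2+a(\rho)|\nabla\rho|^2)$ along (1.2) is positive.

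The kinetic energy $\int\rho|v|^2$ is the case $a=\kappa^2/s$. Proposition 5 does not assert blow-up. Global existence for arbitrary coefficients and arbitrary $I$ is not settled here.

**Sources of ideas.** The velocity $u$ comes from [8, 1]. Adding a Fisher information to the energy is the idea of [2], and exploiting a quadratic term with zero integral goes back to [8]. Estimating a density difference in $\dot H^{-1}$ with time weights is a known device; see [5]. The main new step for uniqueness is the Hardy-type inequality (6.4). It replaces Gronwall's lemma, which fails because $\|\nabla\rho\|_\infty^2$ can be a large multiple of $1/t$.

## 2. The entropy inequality

For divergence-free $u$ we have $\|Su\|^2=\|Au\|^2=\frac12\|\nabla u\|^2$. Testing the momentum equation of a smooth solution with $u$ gives
$$
\frac12\frac d{dt}\int\rho|u|^2+\int2\mu|Au|^2=\int(\nabla h\otimes v):\nabla u. \tag{2.1}
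$$
Let $\ell,B,g$ be as in (C), without assuming the inequalities. Define
$$
\Phi(s)=\int_1^s\frac\kappa\ell,\qquad \Theta=\nabla^2\Phi-\frac{\Delta\Phi}d\,\mathrm{Id},\qquad \mathcal E=\frac12\int\big(\rho|u|^2+\ell|\nabla\Phi|^2\big).
$$

**Lemma 2.1.** Suppose $\rho-1,u\in C^1([0,T];H^\infty)$, with $\rho$ valued in $I$, satisfy $\operatorname{div}u=0$, the mass equation and (2.1). Then
$$
\mathcal E'+\int\big(\psi|Au|^2+h|Su|^2-B\,Su:\Theta+g|\Theta|^2\big)\le0. \tag{2.2}
$$
Hence (C) gives $\mathcal E'\le0$, and strict (C) gives $\mathcal E'+c(\|\nabla u\|^2+\|\nabla^2\rho\|^2)\le0$ with $c>0$.

*Proof.* Note that $\nabla\psi=\ell\nabla\Phi$, and that
$$\int(\nabla h\otimes u):\nabla u=-\int h\,\partial_iu_j\partial_ju_i=-\int h(|Su|^2-|Au|^2).$$
So (2.1) reads
$$
\frac12\frac d{dt}\int\rho|u|^2+\int\big(\psi|Au|^2+h|Su|^2\big)=-\int\frac\ell\rho(\nabla h\otimes\nabla\Phi):\nabla u. \tag{2.3}
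$$
With $D_t=\partial_t+u\cdot\nabla$, the mass equation gives $D_t\ell=\ell'\Delta\psi$ and $D_t\Phi=\kappa\Delta\Phi+\ell'|\nabla\Phi|^2$. Therefore
$$
\frac12\frac d{dt}\int\ell|\nabla\Phi|^2+\int(\nabla\psi\otimes\nabla\Phi):\nabla u
=-\frac{\ell'}2\int\Delta\psi|\nabla\Phi|^2-\int\kappa\Delta\psi\Delta\Phi=:-\mathcal D. \tag{2.4}
$$
Use the identities
$$\kappa\Delta\psi=\ell\kappa\Delta\Phi+\ell'\nabla\psi\cdot\nabla\Phi,\qquad
\tfrac12\Delta|\nabla\Phi|^2-\operatorname{div}(\Delta\Phi\nabla\Phi)=|\nabla^2\Phi|^2-(\Delta\Phi)^2 .$$
Integration by parts gives
$$
\mathcal D=\int\Big(\ell'\psi|\nabla^2\Phi|^2+(\ell\kappa-\ell'\psi)(\Delta\Phi)^2\Big)
=\int\Big(\ell'\psi|\Theta|^2+(d'\ell\kappa-\ell'\psi)\frac{(\Delta\Phi)^2}{d'}\Big).
$$
Since $\|\Delta\Phi\|^2=\|\nabla^2\Phi\|^2=d'\|\Theta\|^2$, we get $\mathcal D\ge\int g|\Theta|^2$.

Add (2.3) and (2.4). On the right, the coupling terms combine into
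$$-\int(\nabla B\otimes\nabla\Phi):\nabla u=\int B\,\nabla^2\Phi:\nabla u=\int B\,\Theta:Su .$$
This proves (2.2).

Under (C) the integrand in (2.2) is nonnegative, because $\psi\ge0$. Under strict (C) it dominates $c(|Su|^2+|\Theta|^2)$. Finally, $|\nabla^2\rho|\le C(|\nabla^2\Phi|+|\nabla\Phi|^2)$, and $\|\nabla\Phi\|_4^2\le C\|\Phi\|_\infty\|\nabla^2\Phi\|$ in every dimension. ∎

*Proof of Proposition 4.* (a) Take $\ell=\theta s$ with $\theta>0$. Put
$$X=\theta h,\qquad Y=\psi+\min_I(d's\kappa-\psi).$$
Both are positive. We have $g=\theta Y$, and we may take $B=X+Y-c$ with $c>0$. The inequality $B^2<4hg$ is then equivalent to each of
$$
(X-Y)^2+c^2<2c(X+Y),\qquad |\sqrt X-\sqrt Y|<\sqrt c<\sqrt X+\sqrt Y .
$$
The first form defines a convex set of pairs $(X,Y)$. Since $X$ and $Y$ are affine in $\psi$, it suffices to check the endpoints of $I$.

Let $x_j,y_j$ $(j=0,1)$ be the endpoint values of $\sqrt X,\sqrt Y$. Choose $\theta$ so that $x_0+x_1=y_0+y_1$. Then
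$$|x_0-y_0|=|x_1-y_1|<\min_j(x_j+y_j),$$
and we choose $\sqrt c$ strictly between the two sides. For constant $\mu$, the choice $\ell=s$, $B=0$ also proves the non-strict assertion.

(b) If $h'=0$, then $h=2\mu(\underline\rho)>0$. Take $B=\psi$ and $\ell$ a large constant. Strict (C) is an open condition on $(\mu,\kappa)$ in $C^1(I)$.

(c) Take $\ell=s/\xi$ and $B=\tilde\psi+\tilde h/\xi$, so that $g=(\tilde\psi+\gamma)/\xi$. Since $\tilde h\le h$,
$$\xi^2B^2=(\tilde h-\xi\tilde\psi)^2+4\xi\tilde h\tilde\psi<4\xi\tilde h(\gamma+\tilde\psi)\le4\xi^2hg .$$

(d) Take $\ell=1$ and $B(\underline\rho)=0$, so that $g=d'\underline\kappa$. In the first case $B=O(\overline\rho-\underline\rho)$ and $hg\ge c$. In the second case $B=O(\lambda)$ and $hg\ge c\lambda$. ∎

Strict (C) is strictly weaker than (1.4). For Fick's law with constant $\mu$, let $\lambda$ increase so that $h(\overline\rho)\downarrow0$. Then (1.4) at $\overline\rho$ forces $\xi\to0$, which contradicts (1.4) at $\underline\rho$.

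*Proof of Proposition 5.* By (2.3), the derivative at $(\rho,Nu)$ is $-2N^2Q+O(N)$ as $N\to\infty$, where $Q=\int(\psi|Au|^2+h|Su|^2)$. Take
$$(\rho,u)=(\underline\rho,\,x^\perp)\ \text{ for }|x|<1,\qquad (\rho,u)=(s,\,x^\perp/|x|^2)\ \text{ for }|x|>1.$$
Inside the disc, $\psi=0$ and $Su=0$. Outside, $Au=0$. So $Q=h(s)\int_{|x|>1}|Su|^2<0$.

Radial truncation and mollification approximate $\nabla u$ in $L^2$ by gradients of divergence-free test fields. Approximate $\rho$ almost everywhere by $I$-valued functions in $1+C_c^\infty$. Then $Q$ stays negative, and we take $N$ large. ∎

## 3. The density equation

Consider
$$\partial_t\rho+b\cdot\nabla\rho=\Delta\psi(\rho),\qquad\operatorname{div}b=0. \tag{3.1}$$
Let $W^{2,1}_p$ be the space of $f$ with $f,\nabla f,\nabla^2f,\partial_tf\in L^p_{t,x}$. We use three known facts.

**(P1)** Suppose $\rho_0$ is $I$-valued, $\rho_0-1\in H^\infty$, and $b$ is Lipschitz in time with values in every $H^k$. Then (3.1) has an $I$-valued solution with $\rho-1\in C^1([0,T];H^\infty)$. This is the classical quasilinear theory [10, Ch. V], together with the usual $H^k$ energy estimates.

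**(P2)** Let $a$ be uniformly continuous and lie between two positive constants on a finite time strip. For $1<p<\infty$, the operator $\partial_t-a\Delta$ is an isomorphism from the functions in $W^{2,1}_p$ with zero initial value onto $L^p$. The inverses agree for different $p$, and the corresponding interior estimates hold. The constants depend on $a$ only through its bounds and modulus of continuity [9; 10, Ch. IV].

**(P3)** Let $d=2$ and $\|b\|_{L^\infty L^2}\le M$. An $I$-valued $W^{2,1}_{2,\mathrm{loc}}$ solution of (3.1) on $(t_0,t_1)\times\mathbb R^2$ is Hölder continuous on $(t_0+\delta,t_1)\times\mathbb R^2$. The exponent and norm depend only on $M,\delta$. This is the Hölder estimate given by the Harnack inequality of Seregin, Silvestre, Šverák and Zlatoš [14, Theorem 1.1]. It applies because the stream function of $b$ is bounded in $L^\infty BMO$, and such solutions satisfy the local energy identity.

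We also need two elementary estimates. First, let $\rho_1,\rho_2$ be $I$-valued solutions of (3.1), with $\rho_i-1\in V$, drifts $b_i\in L^2L^2$ and the same initial value. Put $r=\rho_1-\rho_2$ and $m_i=\rho_ib_i-\nabla\psi(\rho_i)$. Let $z(t)$ be the $L^2$ projection of $\int_0^t(m_1-m_2)$ onto gradients. Then $\operatorname{div}z=-r$, $\|\nabla z\|=\|r\|$, and
$$
\frac12\frac d{dt}\|z\|^2+\underline\kappa\|r\|^2\le\int\big(rb_1+\rho_2(b_1-b_2)\big)\cdot z. \tag{3.2}
$$
Gronwall's lemma gives uniqueness for a given bounded drift. It also gives uniqueness for $d=2$ and $b\in L^4_{t,x}$, because $|\int rb\cdot z|\le C\|b\|_4\|r\|^{3/2}\|z\|^{1/2}$.

Second, let $d=2$ and $\partial_tf+b\cdot\nabla f-\kappa(\rho)\Delta f=F$ on $J=(t_0,t_1)$. Test with $-\Delta f$ and use $\|b\cdot\nabla f\|\le C\|b\|_4\|\nabla f\|^{1/2}\|\Delta f\|^{1/2}$. For smooth $f$ this gives
$$
[\nabla f]_J^2\le C\exp\Big(C\int_J\|b\|_4^4\Big)\Big(\|\nabla f(t_0)\|^2+\int_J\|F\|^2\Big). \tag{3.3}
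$$

**Lemma 3.1.** Let $(\rho,u)$ be a two-dimensional weak solution on $[0,T]$ with $[u]_{(0,T)}\le M$ and $\nabla\rho(t_0)\in L^2$. On $J=(t_0,T)$ we have $\psi-\psi(1)\in W^{2,1}_2$,
$$\partial_t\psi+u\cdot\nabla\psi=\kappa\Delta\psi, \tag{3.4}$$
and $[\nabla\psi]_J+\|\partial_t\psi\|_{L^2L^2}\le C_M\|\nabla\rho(t_0)\|$.

*Proof.* Mollify $u$ and $\rho(t_0)$, and apply (P1). Estimate (3.3) with $f=\psi-\psi(1)$, together with the equation, gives the bounds for the approximations. A subsequence converges locally to a solution of (3.1) with drift $u$. By uniqueness, this solution is $\rho$. ∎

## 4. Existence

Choose $L^2$-orthonormal divergence-free fields $\phi_k\in C_c^\infty$ whose span approximates every divergence-free test field in $C^1$, with supports in a fixed ball for each field. Let $X_n=\operatorname{span}(\phi_1,\dots,\phi_n)$. Mollify $\rho_0$ and project $u_0$ onto $X_n$, obtaining $(\rho_0^n,u_0^n)$. We seek $u(t)\in X_n$ and $\rho$ that solve the mass equation exactly and satisfy
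$$
\int\rho u\cdot\phi=\int\rho^n_0u^n_0\cdot\phi+\int_0^t\!\!\int G(\rho,u):\nabla\phi\qquad(\phi\in X_n). \tag{4.1}
$$

Given a Lipschitz curve $b$ in $X_n$, solve (3.1) by (P1). Define $u$ by (4.1), with $G(\rho,b)$ on the right. We have
$$\frac d{dt}\|\nabla\psi\|^2+\underline\kappa\|\Delta\psi\|^2\le C\|b\|_\infty^2\|\nabla\psi\|^2 .$$
The matrix $(\int\rho\,\phi_i\cdot\phi_j)$ is uniformly positive, and its time derivative is $\int m\cdot\nabla(\phi_i\cdot\phi_j)$. So if $\|b-u_0^n\|\le1$ and $t\le1$, then $u$ has a Lipschitz constant $K$ depending only on $n$, $\|u_0^n\|$ and $\|\nabla\rho^n_0\|$.

For $\tau=\min(1,1/K)$, the map $b\mapsto u$ therefore preserves the compact convex set of $K$-Lipschitz curves on $[0,\tau]$ starting at $u_0^n$. It is continuous, since (3.2) and the bound on $\Delta\psi$ make $b\mapsto\rho-1$ continuous into $L^2H^1$. Schauder's theorem gives a solution $(\rho^n,u^n)$. It is $C^1$ in time, satisfies (2.1), and continues as long as $\|u^n\|$ stays bounded.

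**Lemma 4.1.** Let $(\rho^n,u^n)$ satisfy the mass equation and (4.1), with divergence-free $u^n$ and data converging in $L^2$. Suppose $u^n$ is bounded in $V(0,T)$, and either $h'\equiv0$ or $\nabla\rho^n$ is bounded in $V(0,T)$. Then a subsequence converges to a weak solution, strongly in $L^2_{\rm loc}$ and weakly in $L^2$ at almost every time.

*Proof.* By (1.3) and the Aubin–Lions lemma, we may assume $\rho^n\to\rho$ in $L^2_{\rm loc}$, both in space-time and at almost every time. If $h'\not\equiv0$, then also $\nabla\rho^n\to\nabla\rho$ in $L^2_{\rm loc}$.

The fluxes $G^n$ are bounded in $L^2L^1$. So we may assume that $\int\rho^nu^n\cdot\phi_k$ converges uniformly in time for each $k$. For almost every $t$, any two weak limit points $u',u''$ of $u^n(t)$ satisfy $\int\rho(t)(u'-u'')\cdot\phi_k=0$ for all $k$. Hence $u'=u''$.

Thus $u^n(t)$ converges weakly in $L^2$, and so strongly in $H^{-1}_{\rm loc}$. Dominated convergence and interpolation with $L^2H^1$ give $u^n\to u$ in $L^2_{\rm loc}$. Each product in $G^n$ now has at most one factor that converges only weakly, and we can pass to the limit. ∎

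**Proof of Theorem 3(2).** Lemma 2.1 bounds $u^n$ and $\nabla\rho^n$ in $V(0,\infty)$. Apply Lemma 4.1 and a diagonal argument. The bound for $v$ follows from $\|\nabla\rho\|_4^2\le C\|\nabla^2\rho\|$. ∎

**Existence in Theorem 1.** When $h'=0$, identity (2.1) bounds $u^n$ in $V(0,\infty)$, and Lemma 4.1 applies. This recovers the existence theorem of [11].

**Local existence in Theorem 2.** We drop the index $n$ and put $\Lambda(t)=\|\nabla\rho\|_{L^4((0,t)\times\mathbb R^2)}$. By (2.1),
$$
\int\rho|u|^2(t)+2\underline\mu\int_0^t\|\nabla u\|^2\le\int\rho^n_0|u^n_0|^2+C\Lambda\big(\Lambda+[u]_{(0,t)}\big)[u]_{(0,t)}. \tag{4.2}
$$
Choose $M$, independent of $n$, so that (4.2) forces $[u]_{(0,t)}\le M/2$ whenever its last term is at most $1$.

Given $\delta>0$, choose $\psi_*\in C_c^\infty$ with $\|\nabla(\psi(\rho_0^n)-\psi_*)\|\le\delta$ for large $n$. Apply (3.3) to $f=\psi-\psi(1)-\psi_*$, for which $F=\kappa\Delta\psi_*-u\cdot\nabla\psi_*$. As long as $[u]_{(0,t)}\le M$ and $t\le1$, we obtain
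$$\Lambda(t)\le C_M\delta+C_{M,\delta}\,t^{1/4}. \tag{4.3}$$
Choose $\delta$, and then $T$, so that the last term of (4.2) is at most $1$ on $[0,T]$. By continuity, $[u^n]_{(0,T)}\le M$. Estimate (3.3) then bounds $\nabla\rho^n$ in $V$, and Lemma 4.1 gives a weak solution.

In both of the last two constructions, the limit satisfies
$$
\operatorname*{ess\,lim\,sup}_{t\downarrow0}\int\rho|u|^2\le\int\rho_0|u_0|^2. \tag{4.4}
$$
In the first this follows from (2.1). In the second it follows from (4.2) and (4.3), since $\delta$ is arbitrary.

## 5. Regularity of two-dimensional weak solutions

From now on $d=2$. We need bounds that survive rescaling when $\rho_0$ is rough, so we measure the density in uniformly local norms.

On a time interval $J$ of length at most one, $L^p_{ul}$ and $W^{2,1}_{p,ul}$ carry the supremum of the norms over $J\times D$, where $D$ ranges over unit discs. Let $\mathcal Y$ have the norm
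$$\|f\|_{\mathcal Y}=\Big(\int_J\sup_D\|f(t)\|_{L^4(D)}^4\,dt\Big)^{1/4}.$$
Summing Ladyzhenskaya's inequality over unit squares gives
$$
\|f_1f_2\|^2\le C\sup_D\|f_1\|_{L^4(D)}^2\,\|f_2\|\,\|f_2\|_{H^1}. \tag{5.1}
$$
Thus $\mathcal Y\cdot V\subset L^2L^2$. Also $V\subset\mathcal Y$. The parabolic Sobolev and trace embeddings give
$$
f\in W^{2,1}_{3,ul}\ \Rightarrow\ f\in L^\infty,\ \nabla f\in L^{12}_{ul}\cap\mathcal Y;\qquad f\in W^{2,1}_{6,ul}\ \Rightarrow\ \nabla f\in L^\infty. \tag{5.2}
$$

Write $\simeq$ for equality modulo gradients. For divergence-free $w$ put
$$
\begin{aligned}
Lw&=\partial_t(\rho w)+\operatorname{div}(w\otimes m-2\mu Aw+\nabla h\otimes w)\\
&\simeq\rho\,\partial_tw+m\cdot\nabla w-\operatorname{div}(2\mu Aw)-(\nabla w)^T\nabla h .
\end{aligned}\tag{5.3}
$$
The momentum equation is
$$Lu\simeq F_0:=\operatorname{div}(\rho^{-1}\nabla h\otimes\nabla\psi).$$

**Lemma 5.1.** Suppose $u,\nabla\rho\in V(J)$, where $J=(t_0,t_1)$. Put $Z=|m|+|\nabla\rho|$ and assume $\|Z\|_{\mathcal Y}\le K$. Let $w\in V(J)$ be divergence-free, vanish near $t_0$, and satisfy $Lw\simeq F\in L^2L^2$. Then
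$$[\nabla w]_J+\|\partial_tw\|_{L^2L^2}\le C_K\|F\|_{L^2L^2}.$$

*Proof.* We first construct a solution with zero initial value that satisfies this bound. Project the second form of (5.3) onto divergence-free fields with Fourier support in a ball. This gives a linear ODE in a Hilbert space.

Test with $-\Delta w$ and use $\operatorname{div}(2\mu Aw)=\mu\Delta w+2(Aw)\nabla\mu$. This gives
$$\|\Delta w\|\le C\big(\|\partial_tw\|+\|Z\nabla w\|+\|F\|\big).$$
Testing with $\partial_tw$ gives
$$\int\rho|\partial_tw|^2+\frac d{dt}\int\mu|Aw|^2\le\int\partial_t\mu\,|Aw|^2+C\big(\|Z\nabla w\|+\|F\|\big)\|\partial_tw\|.$$
By the mass equation,
$$\int\partial_t\mu\,|Aw|^2=\int m\cdot\nabla(\mu'|Aw|^2)\le C\|Z\nabla w\|\big(\|Z\nabla w\|+\|\Delta w\|\big).$$
With (5.1) and Young's inequality, these estimates yield
$$\frac d{dt}\int\mu|Aw|^2+c\big(\|\partial_tw\|^2+\|\Delta w\|^2\big)\le C\Big(1+\sup_D\|Z\|_{L^4(D)}^4\Big)\|\nabla w\|^2+C\|F\|^2 .$$
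Gronwall's lemma and a weak limit give a solution $\tilde w$ with the stated bound.

The adjoint of $L$ is
$$L^*\phi=-\rho\,\partial_t\phi-m\cdot\nabla\phi-\operatorname{div}(2\mu A\phi)-(\nabla\phi)^T\nabla h .$$
It has the same form after reversing time and replacing $m$ by $-m$. So there is an equally regular divergence-free $\phi$ with $L^*\phi\simeq w-\tilde w$ and $\phi(t_1)=0$. The fluxes in the first line of (5.3) lie in $L^2L^2$, so by density $\phi$ is an admissible test field in $L(w-\tilde w)\simeq0$. Hence $\iint|w-\tilde w|^2=0$. ∎

**Proposition 5.2.** For each $M$ there is $\varepsilon_0>0$ with the following property. Let $(\rho,u)$ be a weak solution on $[0,1]$ with
$$[u]_{(0,1)}\le M,\qquad\|u\|_{L^4_{t,x}}\le\varepsilon_0,\qquad\|\nabla\rho\|_{L^2L^2}\le N.$$
Then $\rho-1,u\in C^\infty([\frac12,1];H^\infty)$. Each space-time derivative of $(\rho,u)$ is bounded on $[\frac12,1]\times\mathbb R^2$ in terms of its order, $M$ and $N$. If $h'\equiv0$, these pointwise bounds do not depend on $N$.

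*Proof.* The initial condition plays no role. We prove the following bounds by induction, on $(\tau,1)$ for every $\tau>1/4$:

- $(a_k)$: $\nabla^ju\in V$ for $j\le k$, and $\partial_tu\in L^2H^{k-1}$ if $k\ge1$;
- $(b_k)$: $\nabla^j\psi\in W^{2,1}_{3,ul}$ for $j\le k$;
- $(c_k)$: $\nabla^j\psi\in V$ for $1\le j\le k+1$.

The number $N$ enters the bounds $(a_k)$ and $(b_k)$ only through $F_0$, which vanishes if $h'\equiv0$.

*Step 1: $k=0$.* The bound $(a_0)$ is assumed. Choose $t_0<1/8$ with $\|\nabla\rho(t_0)\|\le3N$. Lemma 3.1 gives $(c_0)$. By (P3), $\kappa(\rho)$ has a modulus of continuity for $t\ge1/4$ that depends only on $M$.

For $p=2,3$ we have
$$\|u\cdot\nabla f\|_{L^p}\le\|u\|_{L^4}\|\nabla f\|_{L^{4p/(4-p)}}\le C\varepsilon_0\|f\|_{W^{2,1}_p}.$$
For small $\varepsilon_0(M)$, (P2) and a Neumann series show that $\mathcal P=\partial_t-\kappa\Delta+u\cdot\nabla$ is invertible for both exponents, with consistent inverses. For a cutoff $\zeta$ vanishing for $t\le1/4$ and a constant $c$, equation (3.4) gives
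$$\mathcal P\big(\zeta(\psi-c)\big)=(\psi-c)\mathcal P\zeta-2\kappa\nabla\zeta\cdot\nabla\psi. \tag{5.4}$$

Testing the mass equation with $\rho$ times the square of a spatial cutoff gives $\|\nabla\psi\|_{L^2_{ul}}\le C_M$. So (5.4) with $p=2$ and $c=0$ bounds $\psi$ in $W^{2,1}_{2,ul}$, independently of $N$.

A function in $W^{2,1}_2$ lies in $L^{12}$ and has gradient in $L^4$. So (5.4) with $p=3$ gives
$$\|\psi-c\|_{W^{2,1}_3(Q_n)}\le C\|\psi-c\|_{W^{2,1}_2(Q_n^*)}. \tag{5.5}$$
Here $Q_n=(\tau,1)\times\{|x-n|<1\}$ for $n\in\mathbb Z^2$, and $Q_n^*$ is a slightly larger cylinder. This proves $(b_0)$.

*Step 2: $(b_k)$ and $(c_k)$ give $F_0\in L^2H^k$.* For $k=0$, take $c$ in (5.5) to be the mean of $\psi$ on $Q_n^*$, and call the right side $\omega_n$. Poincaré's inequality and Lemma 3.1 give $\sum\omega_n^2\le C$. Since $|F_0|\le C(|\nabla\psi||\nabla^2\psi|+|\nabla\psi|^3)$, we get $\|F_0\|_{L^2(Q_n)}\le C(\omega_n^2+\omega_n^3)$. This is square-summable.

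For $k\ge1$, $\nabla^kF_0$ is a sum of terms $a(\rho)\nabla^{j_1}\psi\cdots\nabla^{j_l}\psi$, with $a$ smooth, $l\ge2$, $j_1\ge\dots\ge j_l\ge1$ and $\sum j_i=k+3$. The factor $\nabla^{j_1}\psi$ is in $L^2L^2$ by $(c_k)$. The other factors are bounded by $(b_k)$, except when $k=1$ and $j_1=j_2=2$. In that case we use $\nabla^2\psi\in V\subset L^4$.

*Step 3: $(a_{k+1})$.* Write $L\simeq\rho\,\partial_t-\mu\Delta+\mathcal C\nabla$, where $\mathcal C$ is linear in $(u,\nabla\psi)$ with coefficients smooth in $\rho$. For $|\alpha|=k$, the difference $L\partial^\alpha u-\partial^\alpha F_0$ is, modulo gradients, a sum of terms
$$\nabla^j\rho\,\nabla^{k-j}\partial_tu,\qquad\nabla^j\mu\,\nabla^{k+2-j}u,\qquad\nabla^j\mathcal C\,\nabla^{k+1-j}u\qquad(1\le j\le k).$$
By $(a_k)$, $(b_k)$ and (5.2), the first two types lie in $L^\infty\cdot L^2L^2$ and the third in $\mathcal Y\cdot V$. Lemma 5.1, applied to $\partial^\alpha u$ times a time cutoff, gives $(a_{k+1})$.

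*Step 4: $(b_{k+1})$ and $(c_{k+1})$.* For $|\alpha|=l$, equation (3.4) shows that $R_\alpha=(\partial_t-\kappa\Delta)\partial^\alpha\psi$ is a sum of terms
$$\nabla^j\kappa\,\nabla^{l+2-j}\psi\quad(1\le j\le l),\qquad\nabla^ju\,\nabla^{l+1-j}\psi\quad(0\le j\le l).$$
For $l\le k$, all factors lie in $L^{12}_{ul}$ by $(a_{k+1})$ and $(b_k)$. By (P2), $\partial^\alpha\psi\in W^{2,1}_{6,ul}$. Hence $\nabla^j\psi$ is bounded for $j\le k+1$, and $\nabla^{k+2}\psi\in L^6_{ul}$.

Now let $l=k+1$. The terms containing $\kappa$ lie in $L^6_{ul}$. The term $u\nabla^{k+2}\psi$ lies in $L^3_{ul}$. The remaining terms lie in $L^4\cdot L^\infty$. So $R_\alpha\in L^3_{ul}$, and the interior estimate, justified by difference quotients, gives $(b_{k+1})$.

Moreover $R_\alpha\in L^2L^2$. Indeed, the terms containing $\kappa$ lie in $L^\infty\cdot L^2L^2$ by $(c_k)$, and the others lie in $V\cdot\mathcal Y$ by $(a_{k+1})$ and $(b_{k+1})$. Summing the interior $L^2$ estimates over the cylinders $Q_n$ gives $(c_{k+1})$.

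*Step 5: time derivatives.* Let $\mathbb P$ be the Leray projector. By the Lax–Milgram lemma and difference quotients, $w\mapsto\mathbb P(\rho w)$ is invertible on divergence-free $H^k$ fields. The norm of its inverse is controlled by $\|\rho\|_{W^{k,\infty}}$. All time derivatives are therefore bounded inductively from
$$\mathbb P(\rho\,\partial_tu)=\mathbb P(\mu\Delta u-\mathcal C\nabla u+F_0),\qquad\partial_t\rho=\Delta\psi-u\cdot\nabla\rho .$$
If $F_0=0$, the bounds on $\partial_t^ju$ in $H^k$ and on $\partial_t^j\rho$ in $W^{k,\infty}$ use only the estimates $(a)$ and $(b)$. ∎

**Corollary 5.3.** Every two-dimensional weak solution is smooth for $t>0$. If $h'\equiv0$ or $\nabla\rho_0\in L^2$, then as $t\downarrow0$,
$$t^{1/2}\|\nabla\rho\|_\infty=O(1),\qquad t^{1/2}\|u\|_\infty+t\|\nabla u\|_\infty+t^{3/2}\|\partial_tu\|_\infty\to0.$$
If $\nabla\rho_0\in L^2$, then also $t^{1/2}\|\nabla\rho\|_\infty\to0$.

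*Proof.* The scaling $(\rho,u)\mapsto(\rho,\lambda u)(t_0+\lambda^2t,\lambda x)$ preserves the equations. It also preserves the $V$ and $L^4_{t,x}$ norms of $u$ and $\nabla\rho$. The $L^4$ norm of $u$ is small on short time intervals, so Proposition 5.2 gives smoothness.

Now take $t_0=0$ and let $\lambda\to0$. If $h'\equiv0$, the number $N$ is irrelevant. If $\nabla\rho_0\in L^2$, Lemma 3.1 bounds $N$ uniformly in $\lambda$. In both cases all derivatives of the rescaled solutions are uniformly bounded on $[\frac12,1]\times\mathbb R^2$.

The rescaled velocities tend to zero in $L^4$, and hence in $C^1$ by interpolation. If $\nabla\rho_0\in L^2$, the same holds for the rescaled density gradients. Evaluate at rescaled time $1$. ∎

## 6. Uniqueness

**Proposition 6.1.** Let $d=2$, and suppose $h'\equiv0$ or $\nabla\rho_0\in L^2$. Two weak solutions with the same datum coincide.

*Proof.* By Corollary 5.3 there is $K$ with the following property. For each $\varepsilon\in(0,1)$ there is $\tau>0$ such that both solutions satisfy, on $(0,\tau]$,
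$$
t^{1/2}\|\nabla\rho_i\|_\infty\le K,\qquad t^{1/2}\|u_i\|_\infty+t\|\nabla u_i\|_\infty+t^{3/2}\|\partial_tu_i\|_\infty\le\varepsilon. \tag{6.1}
$$
If $h'\not\equiv0$, we may also assume $t^{1/2}\|\nabla\rho_i\|_\infty\le\varepsilon$.

Write $\delta f=f_1-f_2$, $r=\delta\rho$ and $w=\delta u$. Define
$$y=t^{-1/2}\|w\|,\qquad e=\|\nabla w\|,\qquad q=t^{-1}\|r\|+t^{-1/2}\|\nabla r\|.$$
For $0<\sigma\le\frac12$ put
$$|f|_\sigma^2=\int_0^\tau t^\sigma f^2\,dt .$$
Both $|y|_\sigma$ and $|e|_\sigma$ are finite, since $w\in V$ and $\sigma>0$. Constants below may depend on $K$, but **not on $\varepsilon,\sigma,\tau$**.

*Step 1: the density difference.* Assume $\varepsilon^2\le\underline\kappa/2$. By (3.2), (6.1) and Young's inequality,
$$\frac d{dt}\|z\|^2+\underline\kappa\|r\|^2\le\frac{\|z\|^2}t+Ct\|w\|^2 .$$
Also $\|z(t)\|^2/t\le\int_0^t\|\delta m\|^2\to0$ as $t\to0$. Dividing by $t$ and integrating gives
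$$\int_0^ts^{-1}\|r\|^2ds\le C\int_0^t\|w\|^2ds .$$
Next, test
$$\partial_tr+u_1\cdot\nabla r-\operatorname{div}(\kappa_1\nabla r)=\operatorname{div}(\delta\kappa\,\nabla\rho_2-\rho_2w)$$
with $r$. This gives $\frac d{dt}\|r\|^2+\underline\kappa\|\nabla r\|^2\le Ct^{-1}\|r\|^2+C\|w\|^2$. Hence
$$\|r(t)\|^2+\int_0^t\|\nabla r\|^2\le C\int_0^t\|w\|^2 .$$
Multiply by $t^{\sigma-2}$, integrate over $(0,\tau)$, and add $\tau^{\sigma-1}/(1-\sigma)$ times the same inequality at $t=\tau$. Fubini's theorem gives
$$|q|_\sigma\le C|y|_\sigma. \tag{6.2}$$

*Step 2: a Hardy inequality for the velocity difference.* By (6.1),
$$
\|\delta m\|+\|\delta v\|+\|\delta\nabla h\|\le Ct^{1/2}(y+q),\qquad\|\delta(\nabla h\otimes v)\|\le C\varepsilon(y+q). \tag{6.3}
$$
For the second bound, either the term vanishes or $\|\nabla h_i\|_\infty+\|v_i\|_\infty\le C\varepsilon t^{-1/2}$. We also have $\|m_i\|_\infty\le Ct^{-1/2}$ and $\|\delta\mu\,Au_2\|\le C\varepsilon q$. Therefore
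$$\|\delta G\|\le C(y+e+q).$$
The right side is integrable on $(0,\tau)$, since $\sigma<1$.

Subtract the weak momentum equations. By density, for every divergence-free $\phi\in H^1$,
$$\int(\rho_1w+ru_2)(t)\cdot\phi=\int_0^t\!\!\int\delta G:\nabla\phi .$$
Fix $t$, take the time-independent field $\phi=w(t)$, and divide by $t$:
$$\underline\rho\,y(t)^2\le\varepsilon\,q(t)y(t)+e(t)\,\frac1t\int_0^t\|\delta G\|\,ds .$$
Hardy's inequality says that
$$\Big|\frac1t\int_0^tf\Big|_\sigma\le\frac2{1-\sigma}|f|_\sigma\le4|f|_\sigma .$$
Together with (6.2), this gives
$$\underline\rho\,|y|_\sigma^2\le C\varepsilon|y|_\sigma^2+C|e|_\sigma\big(|y|_\sigma+|e|_\sigma\big).$$
For small $\varepsilon$ we conclude that
$$|y|_\sigma\le C|e|_\sigma,\qquad\text{uniformly as }\sigma\downarrow0. \tag{6.4}$$

*Step 3: the energy estimate.* For $t>0$ the solutions are smooth, and
$$\rho_1\partial_tw+m_1\cdot\nabla w-\operatorname{div}(2\mu_1Aw)\simeq-r\,\partial_tu_2-\delta m\cdot\nabla u_2+\operatorname{div}\big(2\delta\mu\,Au_2-\delta(\nabla h\otimes v)\big).$$
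Test with $w$. The large drift $m_1$ cancels by the mass equation. By (6.1) and (6.3),
$$\frac12\frac d{dt}\int\rho_1|w|^2+\underline\mu\,e^2\le C\varepsilon(y+q)(y+e).$$
Multiply by $t^\sigma$ and integrate. The boundary term at $0$ vanishes because $w\in L^\infty L^2$. Using (6.2) and (6.4), we find
$$\underline\mu\,|e|_\sigma^2\le\frac{\sigma\overline\rho}2|y|_\sigma^2+C\varepsilon\big(|y|_\sigma+|q|_\sigma\big)\big(|y|_\sigma+|e|_\sigma\big)\le C(\sigma+\varepsilon)|e|_\sigma^2 .$$
Choose $\sigma$ and $\varepsilon$ small. Then $e=0$, and so $w=0$ and $r=0$ on $(0,\tau)$.

The solutions are smooth for $t>0$, so they also agree at the end of their maximal interval of agreement. The argument restarts from that time. Hence they agree throughout. ∎

## 7. Completion of the proofs

**Continuity at $t=0$.** In the settings of Theorems 1 and 2, the unique solution is the one constructed in Section 4, so it satisfies (4.4). As $t\downarrow0$, the weak formulation and density give $\int\rho u\cdot u_0\to\int\rho_0|u_0|^2$. Also $\int\rho|u_0|^2\to\int\rho_0|u_0|^2$. Expanding the square gives $\int\rho|u-u_0|^2\to0$. For finite-energy data, Lemma 3.1 gives continuity of $\rho-1$ in $H^1$.

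**Proof of Theorem 1.** Existence, smoothness, uniqueness and continuity in time have been proved. Integrating (2.1) from $s$ to $t$ and letting $s\downarrow0$ gives (1.5).

Let a sequence of data converge in $L^2$. By (1.5), Lemma 4.1 and uniqueness, every subsequence of the solutions has a further subsequence converging to the solution for the limiting datum. For almost every $t$, the functions
$$\rho^n(t)-1,\qquad\sqrt{\rho^n}\,u^n(t),\qquad 1_{(0,t)}\sqrt{\kappa^n}\,\nabla\rho^n,\qquad 1_{(0,t)}\sqrt{\mu^n}\,Au^n$$
converge weakly in their $L^2$ spaces. The equalities (1.3) and (1.5) force their norms to converge, so the convergence is strong. Dominated convergence gives convergence in $L^2(0,T;H^1)$. ∎

**Proof of Theorem 2.** Only the blow-up criterion remains. Suppose $T^*<\infty$ and $\sup_{t<T^*}\|u(t)\|<\infty$. By (P3), $\psi(t)$ is bounded in $C^\alpha(\mathbb R^2)$ on $[T^*/2,T^*)$ for some $\alpha>0$.

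Let $\psi_\eta$ be the spatial mollification of $\psi$ at scale $\eta$. Then
$$\int|\nabla\psi|^4=\int|\nabla\psi|^2\nabla\psi\cdot\nabla\psi_\eta-\int(\psi-\psi_\eta)\operatorname{div}(|\nabla\psi|^2\nabla\psi),$$
and therefore
$$\|\nabla\psi\|_4^2\le C\eta^{-1}\|\nabla\psi\|+C\eta^\alpha\|\Delta\psi\|. \tag{7.1}$$
Add (2.1) and (2.4) with $\ell=1$, and use $\|u\|_4^2\le C\|\nabla u\|$:
$$
\mathcal E'+\underline\mu\|\nabla u\|^2+\underline\kappa\|\Delta\psi\|^2\le C\|\nabla\psi\|_4\big(\|u\|_4+\|\nabla\psi\|_4\big)\|\nabla u\|\le\frac{\underline\mu}2\|\nabla u\|^2+C\|\nabla\psi\|_4^4 .
$$
For small $\eta$, (7.1) bounds the last term by $\frac12\underline\kappa\|\Delta\psi\|^2+C_\eta\mathcal E$. Gronwall's lemma gives $u\in V(0,T^*)$.

So $(\rho,u)$ is a weak solution on $[0,T^*]$, and it is smooth up to $T^*$ by Corollary 5.3. Local existence extends it beyond $T^*$, a contradiction. ∎

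**Proof of Theorem 3(1).** The solution is smooth on $(0,T^*)$. Under (C), Lemma 2.1 shows that $\mathcal E$ is nonincreasing there. So $\|u\|$ is bounded, and Theorem 2 gives $T^*=\infty$. ∎
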